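\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Cube}{Cube}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Gpd}{\mathsf{Gpd}}
\newcommand{\XMod}{\mathsf{XMod}}
\newcommand{\XCube}{\mathsf{XCube}}
\newcommand{\Fam}{\mathsf{Fam}}
\newcommand{\SH}{\textnormal{(SH)}}
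\newcommand{\com}[1]{[\![#1]\!]}

\begin{document}

\title{Crossed $n$-cubes, homotopy $n$-types and Peiffer liftings in semi-abelian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We define crossed $n$-cubes in a semi-abelian category $\C$ as cubes of crossed modules equipped with pairings out of non-abelian tensor products, and we prove that they are equivalent to internal $n$-fold groupoids. For $n=2$ we obtain a positive answer to a question of di Micco and Van der Linden. We then prove that crossed $n$-cubes model all $n$-types of simplicial objects in $\C$, and that a simplicial object with Moore complex of length $n$ amounts to its $(n-1)$-truncation together with a system of Peiffer liftings. This produces a Peiffer commutator in every dimension. No further hypothesis on $\C$ is needed. The \emph{Smith is Huq} condition holds precisely when these commutators reduce to joins of binary Huq commutators, as they do for groups.
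\end{abstract}

\section{Introduction}

Let $K$ and $K'$ be normal subgroups of a group $B$. The inclusions of $K$, $K'$ and $K\cap K'$ in $B$ are crossed modules, tied together by the commutator map
$$ h\colon K\times K'\to K\cap K', \qquad h(x,y)=xyx^{-1}y^{-1}. $$
If one keeps the formal properties of $h$ and drops the injectivity of the boundaries, one obtains a \emph{crossed square}. Starting from $n$ normal subgroups, one obtains a \emph{crossed $n$-cube}.

The higher-dimensional theory of crossed modules of groups rests on three results. Ellis and Steiner \cite{ES} proved that crossed $n$-cubes are equivalent to $n$-fold groupoids in groups. Loday \cite{Loday} proved that the latter model all $n$-types of simplicial groups (see also \cite{BCD,Porter}). Finally, Conduch\'e \cite{Conduche} in length two, and Carrasco and Cegarra \cite{CC} in general, recovered a simplicial group from its Moore complex by means of pairings which lift Peiffer commutators. The resulting formula for the boundaries of degenerate Moore chains is due to Mutlu and Porter \cite{MP} in low dimensions, and to Castiglioni and Ladra \cite{CL} for groups and algebras over operads. Crossed cubes have also been worked out for several classical kinds of algebras \cite{Ellis}, and crossed squares for cocommutative Hopf algebras \cite{Sterck}.

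In a semi-abelian category $\C$, dimension one is well understood. Janelidze \cite{Jan} introduced internal crossed modules. Cigoli, Mantovani and Metere \cite{CMM} introduced an internal Peiffer commutator and showed that, under the \emph{Smith is Huq} condition \SH, it computes the reflection of pre-crossed modules onto crossed modules. Much less is known in higher dimensions. One can iterate Janelidze's construction \cite{EG}, and the Moore complex functor is monadic \cite{Bourn}, but neither fact identifies the structure carried by the cube or by the complex. Duvieusart \cite{Duv} has recently described the iterated semidirect products of \cite{CC} internally, in the case of three factors.

The closest earlier work is that of di Micco and Van der Linden \cite{dMVdL}. Assuming \SH, they constructed an internal version of the Brown--Loday tensor product \cite{BL} and used it to define \emph{weak crossed squares}. They showed that every double groupoid yields a weak crossed square, proved the converse for groups and for Lie algebras, and left the general case open.

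Here we establish versions of all three classical results, in every dimension and in every semi-abelian category.
\begin{itemize}
\item[(A)] Internal $n$-fold groupoids are equivalent to crossed $n$-cubes, which are defined by three axioms (Theorem \ref{thm:main}). Double groupoids are equivalent to weak crossed squares (Theorem \ref{thm:squares}).
\item[(B)] Crossed $n$-cubes model all $n$-types of simplicial objects (Theorem \ref{thm:loday}).
\item[(C)] A simplicial object with Moore complex of length at most $n$ is the same thing as an $(n-1)$-truncated one with a system of Peiffer liftings (Theorem \ref{thm:liftings}). The associated Peiffer commutator computes the boundaries of degenerate Moore chains, and extends the reflection theorem of \cite{CMM} to all dimensions (Theorem \ref{thm:moore}, Corollary \ref{cor:reflection}).
\end{itemize}
The new feature is that pairings with more than two arguments are needed (Example \ref{ex:ternary}). Under \SH\ they are determined by the binary ones, and \SH\ is equivalent to the validity of the classical commutator formula (Theorem \ref{thm:SH}).

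Commutator identities, on which the classical proofs depend, are not available in this setting. We use instead the fact that a free $n$-fold groupoid is given by $n$ normal subobjects generating a distributive lattice. For such objects tensor products are intersections, and the general case follows by taking reflexive coequalizers.

Section \ref{sec:fam} deals with free objects and with the colimits of crossed modules that we need. Section \ref{sec:cubes} introduces tensor products and crossed $n$-cubes and proves (A). Sections \ref{sec:types} and \ref{sec:peiffer} prove (B) and (C). Section \ref{sec:SH} treats the condition \SH\ and gives examples.

\section{Families of crossed modules}\label{sec:fam}

Throughout, $\C$ is a semi-abelian category, and \cite{BB} is our general reference. Arguments involving only finite limits and regular epimorphisms are written with elements, as Barr's embedding theorem permits. We put $\n=\{1,\dots,n\}$ and $[m]=\{0,\dots,m\}$. For normal subobjects $K_i$ of an object $B$ we write
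$$ K_I=\bigwedge_{i\in I}K_i,\qquad K^I=\bigvee_{i\in I}K_i,\qquad K_\emptyset=B. $$
We use the following standard facts.
\begin{itemize}
\item[(F1)] If $e$ is an idempotent endomorphism of $X$, then $X=\Ker e\vee\Img e$. A morphism commuting with idempotents is a regular epimorphism if and only if its restrictions to their kernels and to their images are.
\item[(F2)] Normal subobjects correspond to equivalence relations, and the join of two equivalence relations is their composite. Regular epimorphisms send normal subobjects to normal subobjects.
\item[(F3)] The category $\Gpd(\C)$ is semi-abelian and is full in the category of reflexive graphs. Its finite limits and regular epimorphisms are levelwise \cite{BG}. Sending a groupoid $(G_1,G_0,d,c)$ to $c\colon\Ker d\to G_0$ gives an equivalence $\Gpd(\C)\simeq\XMod(\C)$ \cite{Jan}.
\end{itemize}
A functor is \emph{regular} if it preserves finite limits and regular epimorphisms. A regular functor between semi-abelian categories preserves short exact sequences and, by (F2), finite joins of normal subobjects. It also preserves reflexive coequalizers, since the image of a reflexive graph is an effective equivalence relation.

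We denote the boundary of any crossed module by $\partial$. Crossed modules with monic boundary correspond to equivalence relations, so they are the normal subobjects. The following observation will be used constantly.
\begin{itemize}
\item[(N)] Let $M$ be a crossed $B$-module, $K$ a normal subobject of $B'$ and $f\colon B\to B'$ a morphism. A morphism of crossed modules $M\to K$ over $f$ exists if and only if $f\partial$ factors through $K$, and it is then unique.
\end{itemize}
Indeed, let $q$ be the cokernel of $K$. By (F1), the condition says that $qfd=qfc$ on the groupoid of $M$.

For a finite set $S$, an object of $\Fam_S(\C)$ is an object $B$, the \emph{base}, with a family $(M_s)_{s\in S}$ of crossed $B$-modules. A morphism consists of $f\colon B\to B'$ and morphisms of crossed modules $M_s\to M'_s$ over $f$. By (F1) and (F3), kernel pairs and reflexive coequalizers in $\Fam_S(\C)$ exist and are computed on the underlying objects $B$ and $M_s$.

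\subsection{Kernels in a sum}

Consider a sum
$$ \Sigma=X_0+\coprod_{s\in S}X_s . $$
Let $e_s$ be the idempotent of $\Sigma$ which kills $X_s$ and fixes the other summands. Its kernel $L_s$ is the normal closure of $X_s$. For an upward closed set $\UU$ of subsets of $S$, put $L(\UU)=\bigvee_{T\in\UU}L_T$.

\begin{Lemma}\label{lem:distr}
We have $L(\UU)\wedge L(\VV)=L(\UU\cap\VV)$. In particular, the $L_s$ generate a distributive lattice.
\end{Lemma}

\begin{proof}
For an object $Y$ with commuting idempotents $(e_s)_{s\in S}$, put
$$ Y[T]=\bigwedge_{s\in T}\Ker e_s\wedge\bigwedge_{s\notin T}\Img e_s . $$
By repeated use of (F1), the functor $Y\mapsto Y[T]$ is regular and $Y=\bigvee_TY[T]$. Now $L_{T'}[T]$ is $\Sigma[T]$ if $T'\subseteq T$, and is $0$ otherwise. Hence $L(\UU)[T]$ is $\Sigma[T]$ if $T\in\UU$, and is $0$ otherwise. The two sides of the equality are therefore joins of the same subobjects $\Sigma[T]$.
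\end{proof}

\subsection{Free objects}

The next description of free crossed modules is known; see \cite{CCG} for groups, and compare \cite{Culot}. We include a proof.

\begin{Lemma}\label{lem:free1}
The functor $\Gpd(\C)\to\C\times\C$, $G\mapsto(G_0,\Ker d)$, has a left adjoint. It sends $(X_0,X_1)$ to the kernel pair of $r=[1,0]\colon X_0+X_1\to X_0$.
\end{Lemma}

\begin{proof}
Given $x_0\colon X_0\to G_0$ and $x_1\colon X_1\to\Ker d$, define $\alpha\colon X_0+X_1\to G_1$ to be $x_1$ on $X_1$, and the identity arrow of $x_0$ on $X_0$. Then $d\alpha=x_0r$. So $\varphi(u,v)=\alpha(v)\circ\alpha(u)^{-1}$ is defined when $ru=rv$, and is an internal functor extending $x_0$ and $x_1$.

If $\psi$ is another such functor, the morphism $v\mapsto\psi(rv,v)$ agrees with $\alpha$ on both summands. Since $(u,v)=(rv,v)\circ(ru,u)^{-1}$, we get $\psi=\varphi$.
\end{proof}

Apply this to the summand $X_s$ of $\Sigma$ and to the sum of the other summands. We find that, for a crossed $B$-module $M$ and $f\colon\Sigma\to B$, every lifting $X_s\to M$ of $f|_{X_s}$ extends uniquely to a morphism $L_s\to M$ over $f$. Hence $(L_s)_{s\in S}$ is the \emph{free family} on the objects $X_0$ and $X_s$. Regrouping the summands shows that $(L^{T_r})_r$ is again a free family whenever the subsets $T_r\subseteq S$ are pairwise disjoint.

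Write $\F M$ for the free family on the underlying objects of a family $M$. The \emph{canonical presentation}
$$ \F^2M\rightrightarrows\F M\to M $$
is a reflexive coequalizer, because it splits on underlying objects. When $M$ is free, it splits in $\Fam_S(\C)$.

Iterating the functor of Lemma \ref{lem:free1}, we obtain a regular and conservative functor
$$ U\colon\Gpd^n(\C)\to\prod_{I\subseteq\n}\C $$
on the semi-abelian category of $n$-fold groupoids. The component $(UG)_I$ consists of the cells in the directions $I$ whose domain in each of these directions is $0$. The iterated codomain is a natural morphism $\partial\colon(UG)_I\to(UG)_\emptyset$.

Given objects $(X_I)_{I\subseteq\n}$, we use the notation above with $X_0=X_\emptyset$ and with the non-empty subsets of $\n$ as indices, and we put
\begin{equation}\label{eq:K}
\Sigma=\coprod_{I\subseteq\n}X_I,\qquad K_i=\bigvee_{I\ni i}L_I\quad(i\in\n).
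\end{equation}

\begin{Proposition}\label{prop:freen}
The functor $U$ is monadic. If $G$ is the free $n$-fold groupoid on $(X_I)$, then $(UG)_\emptyset=\Sigma$, the morphism $\partial$ identifies $(UG)_I$ with $K_I$, and the unit consists of the inclusions $X_I\to K_I$.
\end{Proposition}

\begin{proof}
We argue by induction, the case $n=0$ being trivial. Let $F$ be the left adjoint in dimension $n-1$. For $n\notin I$ put $X'_I=X_I$ and $X''_I=X_{I\cup\{n\}}$. By Lemma \ref{lem:free1} in $\Gpd^{n-1}(\C)$, the free object is the kernel pair of the projection
$$ F(X'+X'')=FX'+FX''\to FX' . $$
For $n\notin I$, the $I$-component of the domain is $K_I$. On it the projection is the restriction of $\Sigma\to\coprod X'_I$, whose kernel is $K_n$. So the component at $I\cup\{n\}$ is $K_I\wedge K_n$, as required.

Finally, $U$ is conservative and preserves reflexive coequalizers, so Beck's theorem applies.
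\end{proof}

\subsection{Colimits}

The first part of the next lemma is modelled on Brown's computation for two normal subgroups \cite{Brown}.

\begin{Lemma}\label{lem:glue}
Let $M$ be a crossed $B$-module and $f\colon\Sigma\to B$ a morphism. All morphisms into $M$ below are morphisms of crossed modules over $f$.
\begin{enumerate}
\item Let $K$ and $K'$ be normal in $\Sigma$. Two morphisms $K\to M$ and $K'\to M$ which agree on $K\wedge K'$ extend uniquely to $K\vee K'$.
\item A family of morphisms $L_T\to M$, $T\in\UU$, which is compatible with the inclusions $L_{T'}\leq L_T$ for $T\subseteq T'$, extends uniquely to $L(\UU)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Uniqueness is clear in both cases.

1. We are given functors $\varphi\colon R\to G$ and $\varphi'\colon R'\to G$ on equivalence relations, which agree on $R\wedge R'$. For $x\,R\,y\,R'\,z$ consider $\varphi'(y,z)\circ\varphi(x,y)$. If also $x\,R\,\bar y\,R'\,z$, then $(y,\bar y)\in R\wedge R'$, and so
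$$ \varphi'(\bar y,z)\circ\varphi(x,\bar y)=\varphi'(\bar y,z)\circ\varphi'(y,\bar y)\circ\varphi(x,y)=\varphi'(y,z)\circ\varphi(x,y). $$
Hence this morphism factors through the regular epimorphism $R\times_\Sigma R'\to R\vee R'$. The factorization is a morphism of reflexive graphs extending $\varphi$ and $\varphi'$. It is a functor by (F3).

2. We use induction on the size of $\UU$, the empty case being trivial. Let $T$ be minimal in $\UU$ and put $\UU'=\UU\setminus\{T\}$. By Lemma \ref{lem:distr}, $L(\UU')\wedge L_T$ is the join of the $L_{T'}$ with $T'\supsetneq T$. The morphisms defined on $L(\UU')$ and on $L_T$ agree there, so part 1 applies.
\end{proof}

\section{Tensor product and crossed $n$-cubes}\label{sec:cubes}

\subsection{Definitions and properties}

Index sets of tensor products are always finite and non-empty. For a family $K$ of normal subobjects, the intersection $\bigwedge K$ is a crossed module, which depends functorially on $K$ by (N).

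\begin{Definition}
The \emph{tensor product} $\bigotimes_{s\in S}M_s$ of a family $M$ of crossed $B$-modules is the crossed $B$-module obtained as the coequalizer in $\XMod(\C)$ of the reflexive pair
$$ \textstyle\bigwedge\F^2M\rightrightarrows\bigwedge\F M . $$
\end{Definition}

It is thus a quotient of $L_S\leq B+\coprod_sM_s$, the object of formal commutators which involve every $M_s$.

\begin{Proposition}\label{prop:tensor}
\begin{enumerate}
\item The functor $\bigotimes\colon\Fam_S(\C)\to\XMod(\C)$ preserves reflexive coequalizers and componentwise regular epimorphisms.
\item For a free family, $\bigotimes_sL_s=L_S$. The tensor product of a family with one member is that member.
\item For an injection $u\colon S'\to S$ and for a partition $S=\coprod_rS_r$, there are unique natural morphisms over the identity of the base
$$ \pi_u\colon\bigotimes_{s\in S}M_s\to\bigotimes_{s\in S'}M_{u(s)},\qquad
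\gamma\colon\bigotimes_r\bigotimes_{s\in S_r}M_s\to\bigotimes_{s\in S}M_s . $$
\item Suppose that each $M_s$ is the join of the images of finitely many morphisms $N_{s,a}\to M_s$ of crossed $B$-modules. Then $\bigotimes_sM_s$ is the join of the images of the $\bigotimes_sN_{s,a(s)}$, taken over all choices $s\mapsto a(s)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
1. Sums preserve coequalizers, and the passage to the common kernel of commuting idempotents is a regular functor. So $\F$ and $\bigwedge\F$ preserve reflexive coequalizers, and by interchange of colimits so does $\bigotimes$. A componentwise regular epimorphism is the coequalizer of its kernel pair.

2. The canonical presentation of a free family is a split coequalizer of free families, so $\bigwedge$ preserves it. For a family with one member, $\bigwedge$ is the identity.

3. On a free family, the codomain of each arrow is a normal subobject of the base, and the boundary of the domain factors through it. This is clear for $\pi_u$. For $\gamma$ it follows by using the projections $\pi$ onto the factors $L_{S_r}$. By (N), the arrows exist uniquely on free families and are natural for all morphisms between these. By part 1 they extend uniquely along canonical presentations.

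4. Take $\Sigma=B+\coprod_{s,a}N_{s,a}$. There is a componentwise regular epimorphism from the free family $(\bigvee_aL_{s,a})_s$ to $M$, whose restriction to $L_{s,a}$ factors through $N_{s,a}$. Hence $\bigotimes_sM_s$ is a regular image of
$$ \bigwedge_s\bigvee_aL_{s,a}=\bigvee_{s\mapsto a(s)}\ \bigwedge_sL_{s,a(s)} . $$
Each term on the right is the tensor product of a free family which maps to $M$ through $(N_{s,a(s)})_s$.
\end{proof}

\begin{Remark}
With two factors we recover the tensor product of \cite{dMVdL}, and hence that of Brown and Loday for groups. The construction in \cite{dMVdL} applies the left adjoint of the forgetful functor $\Gpd^2(\C)\to\Fam_{\{1,2\}}(\C)$ and then takes the top component, so it preserves reflexive coequalizers. That left adjoint sends the free family on $(X_0,X_1,X_2)$ to the free double groupoid on $(X_0,X_1,X_2,0)$, whose top component is $L_1\wedge L_2$ by Proposition \ref{prop:freen}. The two constructions therefore agree. So do their projections, by the uniqueness in part 3.
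\end{Remark}

For normal subobjects $K_1,\dots,K_k$ of $B$, let $\com{K_1,\dots,K_k}$ be the image of $\partial\colon\bigotimes_sK_s\to B$. Equivalently, it is the image of $L_S$ under $B+\coprod_sK_s\to B$, so it is normal. Proposition \ref{prop:tensor} gives the following properties.
\begin{itemize}
\item The bracket is symmetric, is contained in each $K_s$, and can only grow when an argument is deleted.
\item For a free family it is the intersection.
\item A morphism $f\colon B\to B'$ sending each $K_s$ into a normal subobject $K'_s$ sends $\com{K_1,\dots,K_k}$ into $\com{K'_1,\dots,K'_k}$. It sends it onto the latter if $f$ and its restrictions $K_s\to K'_s$ are regular epimorphisms.
\end{itemize}
This bracket is not new. By (F1), applied to the idempotent which kills $B$, it is the join of the Higgins commutators of $(K_1,\dots,K_k)$ and of $(K_1,\dots,K_k,B)$ in the sense of \cite{HVdL}. For $k=2$, that join is the normalization of the Smith commutator \cite{HVdL}.

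\begin{Definition}\label{def:cube}
A \emph{crossed $n$-cube} over $B$ consists of
\begin{itemize}
\item a crossed $B$-module $M_I$ for each non-empty $I\subseteq\n$;
\item morphisms of crossed $B$-modules $\mu\colon M_I\to M_J$ for $\emptyset\neq J\subseteq I$, forming a functor;
\item for each finite non-empty family $(I_s)_{s\in S}$ of non-empty subsets of $\n$, a morphism of crossed $B$-modules, called a \emph{pairing},
$$ h\colon\bigotimes_{s\in S}M_{I_s}\to M_{\bigcup_sI_s}. $$
\end{itemize}
These are subject to the following axioms.
\begin{itemize}
\item[\rm(X1)] If $S$ has one element, then $h=1$.
\item[\rm(X2)] For an injection $u\colon S'\to S$ and non-empty subsets $J_s\subseteq I_{u(s)}$,
$$ \textstyle\mu\cdot h=h\cdot(\bigotimes\mu)\cdot\pi_u\colon\bigotimes_{s\in S}M_{I_s}\to M_{\bigcup_{s\in S'}J_s}. $$
\item[\rm(X3)] For a partition $S=\coprod_rS_r$, we have $h\cdot(\bigotimes_rh)=h\cdot\gamma$.
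\end{itemize}
A morphism of crossed $n$-cubes is a morphism of the underlying families which commutes with $\mu$ and $h$. We denote the resulting category by $\XCube^n(\C)$, and we put $M_\emptyset=B$.
\end{Definition}

By (X2), every pairing is determined by the finitely many in which the $I_s$ are pairwise disjoint.

Call a crossed $n$-cube \emph{normal} if all its boundaries are monic. By (N) the axioms are then automatic. So a normal crossed $n$-cube is just an order-reversing family of normal subobjects such that
\begin{equation}\label{eq:normal}
\com{M_{I_1},\dots,M_{I_k}}\leq M_{I_1\cup\dots\cup I_k}.
\end{equation}
A morphism from any crossed $n$-cube $M'$ to it is just a morphism $f$ between the bases such that $f\partial M'_I\leq M_I$ for all $I$. In particular, normal subobjects $K_1,\dots,K_n$ of $B$ give a crossed $n$-cube $\Cube(K)$ with components $K_I$.

\subsection{Equivalence with $n$-fold groupoids}

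\begin{Proposition}\label{prop:freecube}
With the notation of \eqref{eq:K}, $\Cube(K)$ is the free crossed $n$-cube on $(X_I)_{I\subseteq\n}$.
\end{Proposition}

\begin{proof}
Let $M$ be a crossed $n$-cube over $B$, with morphisms $x_I\colon X_I\to M_I$. Let $f\colon\Sigma\to B$ have components $x_\emptyset$ and $\partial x_I$, and let $f_I\colon L_I\to M_I$ be the extension of $x_I$ over $f$. For a non-empty set $T$ of non-empty subsets of $\n$, define
$$ g_T\colon L_T=\bigotimes_{I\in T}L_I\xrightarrow{\ \otimes f_I\ }\bigotimes_{I\in T}M_I\xrightarrow{\ h\ }M_{\bigcup T}. $$
For $T\subseteq T'$, the restriction of $g_T$ to $L_{T'}$ is $\mu g_{T'}$, by (X2) and the naturality of $\pi$. By Lemma \ref{lem:distr}, for $J\neq\emptyset$ we have
\begin{equation}\label{eq:cover}
K_J=\bigvee\{L_T\mid J\subseteq\textstyle\bigcup T\}.
\end{equation}
By Lemma \ref{lem:glue}, the morphisms $\mu g_T$ glue to a morphism $\varphi_J\colon K_J\to M_J$ over $f$. The $\varphi_J$ commute with $\mu$ by construction, and $\varphi_J$ extends $x_J$ by (X1).

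We show that $\varphi$ commutes with the pairing of a family $(J_r)_r$ with union $J$. By \eqref{eq:cover} and Proposition \ref{prop:tensor}(4), it is enough to check this on $\bigotimes_rL_{T_r}$, where $J_r\subseteq\bigcup T_r$. Put $T=\bigcup_rT_r$ and choose a section $u$ of the surjection $\coprod_rT_r\to T$. Write $\bar f=\bigotimes_r\bigotimes_{I\in T_r}f_I$. On $\bigotimes_rL_{T_r}$ we have
\begin{align*}
\textstyle h\cdot\bigotimes_r\varphi_{J_r}
&=\textstyle\mu\cdot h\cdot(\bigotimes_rh)\cdot\bar f&&\text{by (X2)}\\
&=\mu\cdot h\cdot\gamma\cdot\bar f&&\text{by (X3)}\\
&=\mu\cdot h\cdot\pi_u\cdot\gamma\cdot\bar f&&\text{by (X2)}\\
&=\mu\cdot g_T\cdot\pi_u\cdot\gamma&&\text{by naturality.}
\end{align*}
In the last line, $\pi_u\gamma\colon\bigotimes_rL_{T_r}\to L_T\leq K_J$ lies over the identity of $\Sigma$. By (N) it is the restriction of the pairing of $\Cube(K)$. So the last line is $\varphi_J\cdot h$.

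Finally, any morphism of crossed $n$-cubes extending the $x_I$ has base $f$ and restricts to $f_I$ on $L_I$. Since it commutes with $h$ and $\mu$, its $J$-component restricts to $\mu g_T$ on $L_T$. By \eqref{eq:cover} it equals $\varphi$.
\end{proof}

\begin{Theorem}\label{thm:main}
For every semi-abelian category $\C$ and every $n\geq1$, there is an equivalence
$$ \Gpd^n(\C)\simeq\XCube^n(\C) $$
which sends $G$ to a crossed $n$-cube with boundaries $\partial\colon(UG)_I\to(UG)_\emptyset$.
\end{Theorem}

\begin{proof}
The forgetful functor $V\colon\XCube^n(\C)\to\prod_{I\subseteq\n}\C$ is conservative, and it has a left adjoint by Proposition \ref{prop:freecube}. Given a reflexive pair of crossed $n$-cubes, form the coequalizer of the underlying families. By Proposition \ref{prop:tensor}(1), $\mu$ and $h$ descend to it. The axioms persist, since they can be tested after composition with regular epimorphisms. For the same reason we obtain a coequalizer in $\XCube^n(\C)$. Hence $V$ is monadic.

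By Propositions \ref{prop:freen} and \ref{prop:freecube}, the monads of $U$ and of $V$ both send $X$ to $(K_I(X))_I$, and they have the same unit. Consider a family of morphisms $x_I\colon X_I\to K_I(Y)$. For either monad, its Kleisli extension commutes with the boundaries. It therefore consists of the restrictions of the morphism $\Sigma(X)\to\Sigma(Y)$ with components $x_I$. So the two monads coincide, and we get an equivalence commuting with $U$ and $V$.

The boundaries agree on free objects. They agree in general because they are natural and every object is a regular quotient of a free one.
\end{proof}

\subsection{Crossed squares}

Following \cite[Definition 8.1]{dMVdL}, but without assuming \SH, a \emph{weak crossed square} consists of crossed $B$-modules $M$, $N$, $P$ and morphisms of crossed $B$-modules
$$ p\colon P\to M,\qquad q\colon P\to N,\qquad h\colon M\otimes N\to P $$
such that, with $\pi$ denoting the projection onto the indicated factor,
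\begin{equation}\label{eq:weak}
ph=\pi_M,\qquad qh=\pi_N,\qquad h(p\otimes1_N)=\pi_P,\qquad h(1_M\otimes q)=\pi_P .
\end{equation}
Morphisms are the morphisms of families which commute with $p$, $q$ and $h$. By (X1) and (X2), a crossed $2$-cube has an underlying weak crossed square.

\begin{Theorem}\label{thm:squares}
In every semi-abelian category, the resulting functor from double groupoids to weak crossed squares is an equivalence.
\end{Theorem}

\begin{proof}
The proof of Theorem \ref{thm:main} applies unchanged once we know that $\Cube(K)$ is free as a weak crossed square. Write $\Sigma=X_0+X_1+X_2+X_3$, so that $K_1=L_1\vee L_3$ and $K_2=L_2\vee L_3$. Suppose that morphisms from $X_0,X_1,X_2,X_3$ to $B,M,N,P$ are given. They determine $f\colon\Sigma\to B$ and morphisms $f_1,f_2,f_3$ from $L_1,L_2,L_3$ to $M,N,P$ over $f$.

Since $K_1$ is free, there is a unique $\varphi_1\colon K_1\to M$ over $f$ which restricts to $f_1$ and $pf_3$. Likewise there is a unique $\varphi_2\colon K_2\to N$ which restricts to $f_2$ and $qf_3$. The pair $(K_1,L_2)$ is free, so we have a morphism
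$$ \theta=h(\varphi_1\otimes f_2)\colon K_1\wedge L_2\to P . $$
Its restriction to $L_3\wedge L_2=L_3\otimes L_2$ is $h(p\otimes1)(f_3\otimes f_2)=\pi_P(f_3\otimes f_2)$, which is the restriction of $f_3$. By Lemma \ref{lem:glue}, $\theta$ and $f_3$ glue to
$$ \varphi\colon K_1\wedge K_2=(K_1\wedge L_2)\vee L_3\to P . $$

The equalities $p\varphi=\varphi_1$ and $q\varphi=\varphi_2$ hold on $L_3$ by construction, and on $K_1\wedge L_2$ by the first two equations of \eqref{eq:weak}. By Proposition \ref{prop:tensor}(4), compatibility with $h$ can be tested on $K_1\otimes L_2$ and on $K_1\otimes L_3$. On the first it is the definition of $\theta$. On the second it reads $h(\varphi_1\otimes qf_3)=f_3\pi_{L_3}$, which follows from the last equation of \eqref{eq:weak}. Each step of the construction was forced, so the extension is unique.
\end{proof}

Under \SH\ this is the functor considered in \cite{dMVdL}. Indeed, both functors have the same underlying squares. They agree on free double groupoids by (N), and hence on all regular quotients of these.

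\section{Homotopy $n$-types}\label{sec:types}

From now on $n\geq2$, and we identify crossed $n$-cubes with $n$-fold groupoids. The Moore complex of a simplicial object $X$ is $N_mX=\bigwedge_{i\geq1}\Ker d_i\leq X_m$, with differential $\partial=d_0$ and homology $H_mX$. A \emph{weak equivalence} is a morphism inducing isomorphisms on homology. We call $X$ an \emph{$n$-type} if $H_mX=0$ for $m>n$, and \emph{aspherical} if $H_mX=0$ for $m>0$. We recall three facts.
\begin{itemize}
\item[(S1)] For $J\subseteq\{1,\dots,m\}$, the functor $X\mapsto\bigwedge_{j\in J}\Ker d_j\leq X_m$ is regular. Indeed, it is obtained by taking kernels of the idempotents $s_{j-1}d_j$ in decreasing order of $j$. A short exact sequence of simplicial objects has a natural long exact homology sequence \cite{EVdL}.
\item[(S2)] Every simplicial object is Kan \cite{CKP}. Consequently, every compatible family of faces indexed by a non-empty proper subset of $[m]$ has a filler. In particular, for $J\subsetneq\{1,\dots,m\}$, $d_0$ sends $\bigwedge_{j\in J}\Ker d_j$ onto $\bigwedge_{j\in J}\Ker d_{j-1}$.
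\item[(S3)] By (S2), $X_m$ is an extension of the object of $0$-horns by $N_mX$. So a morphism which is invertible in degrees less than $m$ and on $N_m$ is invertible in degree $m$. For the same reason, $X$ is aspherical if and only if every boundary of a simplex, lying over a single element of $H_0X$, has a filler.
\end{itemize}
Let $\HH_n$ be the category of simplicial objects with $N_mX=0$ for $m>n$. It is closed under finite limits, subobjects and regular quotients, so it is semi-abelian. It contains every $(n-1)$-coskeletal object, and for such an object $\partial$ identifies $N_n$ with the intersection of the kernels of all faces in degree $n-1$.

\subsection{From simplicial objects to crossed cubes}

For a simplicial object $X$, or an $(n-1)$-truncated one, let $\Cube X$ be the normal crossed $n$-cube of the subobjects
$$ K_i(X)=\Ker d_{i-1}\leq X_{n-1}\qquad(i\in\n). $$
Let $EX$ be the shifted simplicial object, with $(EX)_m=X_{m+1}$, faces $d_{i+1}$ and degeneracies $s_{i+1}$. It is aspherical, because $s_0$ is an extra degeneracy. The diagram
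\begin{equation}\label{eq:shift}
E^2X\rightrightarrows EX\to X,
\end{equation}
with arrows $d_0,d_1$ and $d_0$, is a reflexive coequalizer, being split in each degree. The morphism $d_1$ sends $N_mEX$ to $N_mX$ with kernel $N_{m+1}X$, so $E$ preserves $\HH_n$.

Following Porter's construction for groups \cite{Porter}, for $X$ in $\HH_n$ we define $\Pi X$ as the coequalizer of $\Cube E^2X\rightrightarrows\Cube EX$ in $\XCube^n(\C)$.

\begin{Lemma}\label{lem:Pi}
The crossed $n$-cube $\Pi X$ has base $X_{n-1}$, components $K_I(X)$ for $I\neq\n$, and top component $\partial\colon N_nX\to X_{n-1}$. The functor $\Pi$ is regular. The natural morphism $\Pi X\to\Cube X$ is invertible when $X$ is aspherical.
\end{Lemma}

\begin{proof}
Put $K'_I=\bigwedge_{i\in I}\Ker d_i\leq X_n$. Reflexive coequalizers are componentwise, so
$$ (\Pi X)_I=K'_I\Big/d_0\Bigl(\Ker d_1\wedge\bigwedge_{i\in I}\Ker d_{i+1}\Bigr). $$
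For $I=\n$ this is $N_nX/\partial N_{n+1}X=N_nX$. For $I\neq\n$, (S2) shows that the denominator is $K'_I\wedge\Ker d_0$, and then that $d_0$ identifies the quotient with $K_I(X)$.

Each component is thus a finite limit, and also a natural regular quotient of $K'_I$. By (S1), $\Pi$ is regular. Finally, $\partial\colon N_nX\to K_\n(X)$ is invertible when $H_nX$ and $H_{n-1}X$ vanish.
\end{proof}

\subsection{From crossed cubes to simplicial objects}

In the other direction we use the Artin--Mazur codiagonal, as is done for groups in \cite{BCD}. Ordinal sum induces a functor $\Dec$ from simplicial objects to $n$-fold simplicial objects, with
$$ (\Dec X)_{p_1,\dots,p_n}=X_{p_1+\dots+p_n+n-1}. $$
Its right adjoint is a composite of $n-1$ binary codiagonals. The codiagonal of a bisimplicial object $W$ is given in degree $m$ by
$$ \Bigl\{(w_0,\dots,w_m)\in\prod_pW_{p,m-p}\ \Big|\ d_0^vw_p=d_{p+1}^hw_{p+1}\Bigr\}. $$
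This object is built by successively pulling back the naturally split epimorphisms $d^h_{p+1}$, so the codiagonal is a regular functor by (F1).

For a crossed $n$-cube $M$, let $\nabla M$ be the value of this right adjoint at the nerve of $M$. Then $\nabla$ is regular, and $(\nabla M)_m$ involves only cells of multidegree $(p_1,\dots,p_n)$ with $\sum p_i\leq m$.

An $m$-simplex $x$ of $\nabla M$ is a map from $\Dec\Delta^m$ to the nerve. The vertices of $\Dec\Delta^m$ are the monotone maps $a\colon\n\to[m]$, so $x$ has a value $x_a$ in the base for each such $a$. Let $\beta\colon\n\to[n-1]$ be the monotone bijection, through which we regard every $a$ as a simplicial operator.

The $n$-fold groupoid of $\Cube(K)$ has as cells the rectangular arrays of elements of $B$ whose entries are congruent modulo $K_i$ in the $i$-th direction. Indeed, this $n$-fold groupoid has monic boundaries with images $K_I$. Therefore
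$$ (\nabla\Cube(K))_m=\{(x_a)_a\mid x_a\equiv x_{a'}\bmod K_i\text{ whenever $a$, $a'$ differ only at $i$}\}. $$
In particular, every simplicial object $X$ has a natural morphism
$$ \kappa\colon X\to\nabla\Cube X,\qquad t\mapsto(a^*t)_a . $$

\begin{Lemma}\label{lem:nabla}
Let $K_1,\dots,K_n$ be normal in $B$, and put $Y=\nabla\Cube(K)$.
\begin{enumerate}
\item $Y$ is $(n-1)$-coskeletal, and $x\mapsto x_\beta$ defines a morphism $\Cube Y\to\Cube(K)$ which is invertible on top components.
\item If $\Cube(K)$ is free, or is $\Cube X$ for an aspherical $X$, then $Y$ is aspherical and $H_0Y=B/K^\n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $D(a,a')=\{i\mid a(i)\neq a'(i)\}$. One can pass from $a$ to $\max(a,a')$ and then to $a'$ through monotone maps, changing one entry in $D(a,a')$ at a time. So the simplices of $Y$ are the families satisfying
\begin{equation}\label{eq:lip}
x_a\equiv x_{a'}\bmod K^{D(a,a')}\qquad\text{for all }a,a'.
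\end{equation}
In particular $Y$ is augmented over $B/K^\n$.

Consider the boundary of an $m$-simplex, $m\geq1$, lying over a single element of $B/K^\n$. (For $m\geq2$ the last condition is automatic.) It provides $x_a$ for every non-surjective $a$, and \eqref{eq:lip} holds whenever $a$ and $a'$ factor through a common proper face. We claim that \eqref{eq:lip} holds for all non-surjective $a$ and $a'$. If $D(a,a')=\n$, this is our assumption. Otherwise choose a monotone retraction $r$ of $\n$ onto $\n\setminus D(a,a')$, and put $a''=ar=a'r$. The image of $a''$ lies in the images of both $a$ and $a'$, and $a''$ differs from them only within $D(a,a')$. Hence $x_a\equiv x_{a''}\equiv x_{a'}$ modulo $K^{D(a,a')}$, which proves the claim.

1. For $m\geq n$ no $a$ is surjective, so by the claim every boundary has a unique filler. For $m=n-1$ the only surjective map is $\beta$. For each $i$ there is an $a$ which differs from $\beta$ exactly at $i$, and it omits the value $i-1$. Thus $d_{i-1}x=0$ implies $x_\beta\in K_i$. Moreover, the simplices with all faces zero are the families with $x_a=0$ for $a\neq\beta$ and with $x_\beta$ arbitrary in $K_\n$.

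2. In both cases the Chinese remainder property holds: a finite system of congruences $x\equiv y_j\bmod K^{J_j}$ has a solution as soon as $y_j\equiv y_l\bmod K^{J_j\cup J_l}$ for all $j,l$. In the free case this is the usual statement for a distributive lattice of permuting equivalence relations, and Lemma \ref{lem:distr} applies.

In the second case, (S2) shows that for $J\neq\n$ the subobject $K^J$ is the kernel of the iterated face which deletes the vertices in $\beta(J)$, and that $K^\n$ is the kernel of $X_{n-1}\to H_0X$. The system thus prescribes a map from a subcomplex of $\Delta^{n-1}$ to $X$, lying over one element of $H_0X$. By (S3) this map extends to $\Delta^{n-1}$.

Given a boundary in $Y$, we can now choose the missing $x_b$ one at a time while preserving \eqref{eq:lip}. The congruences imposed on $x_b$ are compatible because $D(a,a')\subseteq D(a,b)\cup D(a',b)$. So all boundaries lying over an element of $B/K^\n$ have fillers, and the assertion follows.
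\end{proof}

Every crossed $n$-cube is a regular quotient of a free one, so part 1 shows that $\nabla$ takes values in $\HH_n$. A morphism of crossed $n$-cubes is called a \emph{weak equivalence} if its image under $\nabla$ is one.

\begin{Theorem}\label{thm:loday}
In every semi-abelian category there are natural weak equivalences
$$ \eta\colon X\to\nabla\Pi X\quad(X\in\HH_n),\qquad\varepsilon\colon\Pi\nabla M\to M\quad(M\in\XCube^n(\C)). $$
After inverting the weak equivalences, $\nabla$ becomes an equivalence between crossed $n$-cubes and simplicial objects which are $n$-types.
\end{Theorem}

\begin{proof}
For aspherical $X$ we have $\Pi X=\Cube X$, and we put $\eta=\kappa$. For free $M$ the object $\nabla M$ is aspherical, so $\Pi\nabla M=\Cube\nabla M$, and we let $\varepsilon$ be the morphism of Lemma \ref{lem:nabla}(1). The functors $\Pi$ and $\nabla$ preserve reflexive coequalizers. So $\eta$ extends to all of $\HH_n$ along \eqref{eq:shift}, and $\varepsilon$ extends to all crossed $n$-cubes along their canonical presentations by free ones.

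Let $\alpha\colon\Phi\to\Psi$ be either $\eta$ or $\nabla\varepsilon$. It is a natural transformation between regular functors. Every object $A$ fits in a short exact sequence $0\to A''\to A'\to A\to0$ with $A'$ aspherical in the first case and free in the second. By Lemma \ref{lem:nabla}(2), $\Phi A'$ and $\Psi A'$ are aspherical. By the same lemma and the equality $H_0X=X_{n-1}/K^\n(X)$, the morphism $H_0\alpha_{A'}$ is invertible.

It follows that $H_0\alpha$ is a regular epimorphism at every object, and in particular at $A''$. The exact sequence
$$ 0\to H_1\Phi A\to H_0\Phi A''\to H_0\Phi A'\to H_0\Phi A\to0 $$
and its analogue for $\Psi$ now show that $H_0\alpha$ is invertible at every object, and then that $H_1\alpha$ is. For $m\geq1$ we have $H_{m+1}\Phi A\cong H_m\Phi A''$, and likewise for $\Psi$. By induction, $\alpha$ is a weak equivalence.

Hence $\Pi$ also preserves weak equivalences, and $\Pi$ and $\nabla$ induce inverse equivalences between the localizations of $\HH_n$ and $\XCube^n(\C)$.

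It remains to compare $\HH_n$ with all $n$-types. Given an $n$-type $X$, truncate it at degree $n$, replace $X_n$ by $X_n/\partial N_{n+1}X$, and let $X'$ be the image of $X$ in the coskeleton of the result. By (S1), the Moore complex of $X'$ agrees with that of $X$ below degree $n$, is $N_nX/\partial N_{n+1}X$ in degree $n$, and vanishes above. So $X\to X'$ is a natural weak equivalence to an object of $\HH_n$.
\end{proof}

\section{Peiffer liftings and Peiffer commutator}\label{sec:peiffer}

\subsection{Systems of Peiffer liftings}

\begin{Definition}
Let $A$ be an $(n-1)$-truncated simplicial object. A \emph{system of Peiffer liftings} on $A$ is a crossed $n$-cube $M$ over $A_{n-1}$ such that $M_I$ is the normal subobject $K_I(A)$ for every $I\neq\n$.
\end{Definition}

The data are thus one crossed module $M_\n\to A_{n-1}$ with boundary in $K_\n(A)$, and a lifting
$$ h\colon K_{I_1}\otimes\dots\otimes K_{I_k}\to M_\n $$
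of the commutator map $\partial$ for each partition of $\n$ into $k\geq2$ blocks. A morphism of pairs $(A,M)$ consists of a truncated simplicial morphism and a morphism of crossed $n$-cubes which agree on $A_{n-1}$.

\begin{Theorem}\label{thm:liftings}
In every semi-abelian category, $X\mapsto(\tr_{n-1}X,\Pi X)$ is an equivalence between $\HH_n$ and the category of $(n-1)$-truncated simplicial objects with a system of Peiffer liftings.
\end{Theorem}

\begin{proof}
We need four properties of $\eta$ and $\varepsilon$:
\begin{itemize}
\item[(a)] $N_n\eta$ is invertible;
\item[(b)] the composite $X\to\nabla\Pi X\to\nabla\Cube X$ is $\kappa$;
\item[(c)] the top component $N_n\nabla M\to M_\n$ of $\varepsilon$ is invertible;
\item[(d)] the base component of $\varepsilon$ is $x\mapsto x_\beta$.
\end{itemize}
For aspherical $X$ and free $M$ they follow from Lemma \ref{lem:nabla} and from $\kappa(t)_\beta=t$. They pass to reflexive coequalizers, so they hold in general.

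Given a pair $(A,M)$, let $\rho\colon M\to\Cube A$ be the morphism over the identity. Define an object of $\HH_n$ as the pullback of $\kappa$ and $\nabla\rho$:
$$ \Gamma(A,M)=\cosk A\times_{\nabla\Cube A}\nabla M . $$

In degrees less than $n$, the functor $\nabla$ involves only cells with some $p_i=0$. These belong to the $(n-1)$-fold groupoid with components $M_I$, $i\notin I$, on which $\rho$ is invertible. So $\nabla\rho$ is invertible in these degrees, and the truncation of $\Gamma(A,M)$ is $A$.

By Lemma \ref{lem:nabla}(1), the morphism $\kappa\colon\cosk A\to\nabla\Cube A$ is invertible on $N_n$. Hence so is its pullback $\Gamma(A,M)\to\nabla M$. Consider the composite
$$ \Pi\Gamma(A,M)\to\Pi\nabla M\xrightarrow{\ \varepsilon\ }M . $$
It is invertible on top components by (c). By (d) it is the identity on the base, and hence on the other components. So it is a natural isomorphism.

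Conversely, let $X$ be in $\HH_n$. By (b), the morphisms $X\to\cosk\tr_{n-1}X$ and $\eta$ induce a natural morphism $X\to\Gamma(\tr_{n-1}X,\Pi X)$. It is invertible in degrees less than $n$, and on $N_n$ by (a). The higher Moore objects vanish on both sides, so it is invertible by (S3).
\end{proof}

\begin{Remark}
For $n=2$, Theorems \ref{thm:squares} and \ref{thm:liftings} give an internal counterpart of Conduch\'e's $2$-crossed modules \cite{Conduche}. An object of $\HH_2$ is a reflexive graph $A$ with face kernels $K_1$ and $K_2$, a crossed $A_1$-module $P$ with boundary in $K_1\wedge K_2$, and a morphism $h\colon K_1\otimes K_2\to P$ of crossed $A_1$-modules such that $h(\partial\otimes1)=\pi_P$ and $h(1\otimes\partial)=\pi_P$.
\end{Remark}

\subsection{Reflection onto Moore complexes of given length}

\begin{Definition}
The \emph{Peiffer commutator} of normal subobjects $K_1,\dots,K_n$ of $B$ is
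$$ \langle K_1,\dots,K_n\rangle=\bigvee\com{K_{I_1},\dots,K_{I_k}}, $$
where the join is taken over the partitions of $\n$ into $k\geq2$ non-empty blocks.
\end{Definition}

\begin{Theorem}\label{thm:moore}
Let $X$ be any simplicial object in a semi-abelian category, and let $D_n\leq X_n$ be the join of the images of the degeneracies. Then, as subobjects of $X_{n-1}$,
$$ \partial(N_nX\wedge D_n)=\langle\Ker d_0,\dots,\Ker d_{n-1}\rangle . $$
\end{Theorem}

\begin{proof}
Put $A=\tr_{n-1}X$ and $K_i=K_i(A)$, and let $P$ be the right-hand side. We first observe that a normal subobject $W\leq K_\n$ of $A_{n-1}$ is the top component of a normal system of Peiffer liftings if and only if $P\leq W$. Indeed, condition \eqref{eq:normal} is automatic unless the $I_s$ are proper subsets covering $\n$. Shrinking and deleting members turns such a cover into a partition with at least two blocks, and this can only enlarge the bracket.

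Let $D$ be the simplicial subobject of $\cosk A$ generated by $A$, and put $W=\partial N_nD$. The simplicial subobject of $X$ generated by $A$ has $D_n$ in degree $n$, and it maps onto $D$. By (S1), $\partial(N_nX\wedge D_n)=W$. In particular, the left-hand side depends only on $A$.

The crossed $n$-cube $\Pi D$ is normal with top component $W$, so $P\leq W$. By Theorem \ref{thm:liftings}, the normal system with top component $P$ comes from a simplicial object $X'$ with truncation $A$ and $\partial N_nX'=P$. Computing $W$ in $X'$ gives $W\leq P$.
\end{proof}

\begin{Corollary}\label{cor:reflection}
Truncation identifies $\HH_{n-1}$ with the full subcategory of those $(n-1)$-truncated simplicial objects $A$ for which $\langle\Ker d_0,\dots,\Ker d_{n-1}\rangle=0$. This subcategory is reflective, and the reflection divides $A_{n-1}$ by the Peiffer commutator.
\end{Corollary}

\begin{proof}
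By Theorem \ref{thm:liftings}, $\HH_{n-1}$ corresponds to the pairs $(A,M)$ with $M_\n=0$. Such an $M$ is normal, hence unique, and it exists exactly when the Peiffer commutator $P$ of $A$ vanishes. Every morphism between such truncated objects is a morphism of pairs, by (N).

In general $P\leq K_\n$, so the faces descend to $A_{n-1}/P$, and the quotient map sends each $K_I$ onto the corresponding intersection in the quotient. It therefore sends $P$ onto the Peiffer commutator of the quotient, which thus vanishes. Any morphism from $A$ to an object with trivial Peiffer commutator kills $P$.
\end{proof}

For $n=2$ this is the reflection of reflexive graphs onto groupoids. Under \SH, its kernel is the Peiffer commutator of the associated pre-crossed module in the sense of \cite[Section 3.2]{CMM}.

\section{The case of the condition (SH)}\label{sec:SH}

For normal subobjects $K$ and $K'$ of $B$, the Higgins commutator is the image in $B$ of $L_1\wedge L_2\leq K+K'$. Its normal closure is the Huq commutator, which we denote by $[K,K']$. The condition \SH\ says that $[K,K']=\com{K,K'}$ always holds \cite{HVdL}. By \cite{MFVdL}, it is enough to require this for the kernels of the domain and codomain of reflexive graphs.

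\subsection{Reduction to binary pairings}

\begin{Lemma}\label{lem:leibniz}
Let $e$ be an idempotent of $B$ with kernel $N$, and let $K$ and $K'$ be normal subobjects stable under $e$. Then
$$ [K,K']\wedge N\leq\com{K\wedge N,K'}\vee\com{K,K'\wedge N}\vee\com{K\wedge K',N}. $$
\end{Lemma}

\begin{proof}
Consider the sum $eK+(K\wedge N)+eK'+(K'\wedge N)$, with summands numbered $1$ to $4$. It maps onto $K+K'$. So by (F1) the Higgins commutator $H$ of $K$ and $K'$ is the image of $(L_1\vee L_2)\wedge(L_3\vee L_4)$. The map to $B$ intertwines $e_2e_4$ with $e$. Hence $H$ is stable under $e$ and, by (F1) and Lemma \ref{lem:distr}, $H\wedge N$ is the image of
$$ (L_1\vee L_2)\wedge(L_3\vee L_4)\wedge(L_2\vee L_4)=\bigl(L_2\wedge(L_3\vee L_4)\bigr)\vee\bigl((L_1\vee L_2)\wedge L_4\bigr). $$
Both terms are brackets of free pairs. It follows that
$$ H\wedge N\leq\com{K\wedge N,K'}\vee\com{K,K'\wedge N}. $$

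Now consider the sum $eB+N+eH+(H\wedge N)$, with summands numbered $0$ to $3$. It maps onto $B$, so the normal closure $[K,K']$ of $H$ is the image of $L_2\vee L_3$. As before, $[K,K']\wedge N$ is the image of
$$ (L_2\vee L_3)\wedge(L_1\vee L_3)=L_3\vee(L_2\wedge L_1). $$
The first term maps to the normal closure of $H\wedge N$, and the second maps into $\com{K\wedge K',N}$.
\end{proof}

The implication from 1 to 2 below is an analogue of the theorem of Rodelo and Van der Linden \cite{RVdL} that, under \SH, higher central extensions are characterized by binary commutators.

\begin{Theorem}\label{thm:SH}
For a semi-abelian category $\C$, the following are equivalent.
\begin{enumerate}
\item $\C$ satisfies \SH.
\item For all $n\geq2$ and all normal subobjects $K_1,\dots,K_n$ of an object,
$$ \langle K_1,\dots,K_n\rangle=\bigvee_{\emptyset\neq I\subsetneq\n}[K_I,K_{\n\setminus I}]. $$
\item For all $n\geq2$ and all simplicial objects $X$,
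$$ \partial(N_nX\wedge D_n)=\bigvee_{\emptyset\neq I\subsetneq\n}[K_I(X),K_{\n\setminus I}(X)]. $$
\end{enumerate}
When these conditions hold, all pairings of a crossed $n$-cube are determined by the binary ones $M_I\otimes M_J\to M_{I\cup J}$. A morphism of families which commutes with $\mu$ and with the binary pairings is then a morphism of crossed $n$-cubes.
\end{Theorem}

\begin{proof}
Assume \SH. We claim that for every free family with $|S|\geq2$,
\begin{equation}\label{eq:binary}
L_S=\bigvee_{\emptyset\neq T\subsetneq S}\com{L_T,L_{S\setminus T}}.
\end{equation}
The right-hand side is contained in the left, and equality holds for $|S|=2$. Let $S=S'\sqcup\{s\}$ with $|S'|\geq2$. By induction and \SH, $L_{S'}$ is the join of the $[L_T,L_{T'}]$ over the partitions $S'=T\sqcup T'$. These subobjects are normal and stable under $e_s$, and taking the kernel of $e_s$ is a regular functor. So $L_S$ is the join of the $[L_T,L_{T'}]\wedge L_s$. By Lemma \ref{lem:leibniz},
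$$ [L_T,L_{T'}]\wedge L_s\leq\com{L_{T\cup\{s\}},L_{T'}}\vee\com{L_T,L_{T'\cup\{s\}}}\vee\com{L_{S'},L_s}, $$
which proves the claim.

Apply \eqref{eq:binary} to $\F(K_{I_1},\dots,K_{I_k})$ and take images in the base. The subobject $L_T$ is sent into $K_I$, where $I=\bigcup_{s\in T}I_s$. Together with \SH, this bounds the left-hand side of condition 2 by the right-hand side. The reverse inequality comes from the partitions with two blocks. Condition 2 implies condition 3 by Theorem \ref{thm:moore}. Condition 3 for $n=2$, together with that theorem, gives $\com{\Ker d,\Ker c}=[\Ker d,\Ker c]$ for every reflexive graph, and hence \SH.

Finally, \eqref{eq:binary} says that for a free family the morphisms
$$ \textstyle\gamma\colon(\bigotimes_{s\in T}M_s)\otimes(\bigotimes_{s\notin T}M_s)\to\bigotimes_{s\in S}M_s $$
are jointly strongly epimorphic. By Proposition \ref{prop:tensor}(1), the same holds for every family. The last two assertions follow from (X3) by induction on $|S|$.
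\end{proof}

This reduces the \emph{data} of a crossed $n$-cube to binary pairings. We make no claim that, for $n\geq3$, the axioms reduce to a list like the one of \cite{ES}.

\subsection{Examples}

\begin{Example}
Consider a variety of vector spaces with multilinear operations, defined by multilinear identities. The subobject $L_S\leq B+\coprod_sK_s$ is spanned by the monomials having at least one argument in each summand $K_s$. So $\com{K_1,\dots,K_k}$ is spanned by the values of the monomials in which $k$ distinct arguments lie in $K_1,\dots,K_k$ respectively. For associative algebras, which satisfy \SH, Theorem \ref{thm:SH} gives the familiar formula
$$ \partial(N_nX\cap D_n)=\sum_{\emptyset\neq I\subsetneq\n}K_IK_{\n\setminus I}. $$
\end{Example}

\begin{Example}\label{ex:ternary}
In general, pairings and brackets with more than two arguments cannot be avoided. Take vector spaces with one trilinear operation $t$. For a scalar $\lambda$, let $G_\lambda$ have basis $a_1,a_2,a_3,z$, with $t(a_1,a_2,a_3)=\lambda z$ and with $t$ zero on all other triples of basis vectors. Let $K_i$ be the ideal spanned by $a_i$ and $z$.

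In $G_1$, the Peiffer commutator $\langle K_1,K_2,K_3\rangle$ is spanned by $z$. On the other hand, $\com{K_i,K_j\wedge K_l}=0$ whenever $\{i,j,l\}=\{1,2,3\}$. So even binary Smith commutators do not suffice.

The projections $\sigma_i$ which kill $a_i$ and $z$ and fix the other basis vectors are commuting idempotent endomorphisms of $G_\lambda$, and $\com{K_i,K_i}=0$. Taking $\sigma_i$ as both domain and codomain in direction $i$ therefore makes $G_\lambda$ a triple groupoid. Its crossed $3$-cube has base $0$. The component $M_{\{i\}}$ is spanned by $a_i$, the components $M_{\{i,j\}}$ vanish, and the top component is spanned by $z$.

By (X1) and (X2), a binary pairing $M_I\otimes M_J\to M_{I\cup J}$ is a projection when one of $I$, $J$ contains the other. In all other cases its codomain or one of the factors vanishes, so it is zero by Proposition \ref{prop:tensor}(4). Thus the triple groupoids $G_0$ and $G_1$ have the same cube of crossed modules and the same binary pairings, although they are not isomorphic.
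\end{Example}

\end{document}
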